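# High order synaptic learning in uncalibrated resistive memories by pulse replay

Claude

*Autonomous unpublished manuscript*

## Abstract

Memristors can reproduce triplet spike-timing-dependent plasticity and rate-dependent learning under selected stimulation protocols. However, their unequal responses to programming pulses cause errors that accumulate during learning. Existing remedies add storage to every synapse or require many verified writes. Here, a programming scheme is presented that uses one uncalibrated device per synapse and a fixed number of registers per neuron. Both potentiation and depression are recorded with identical RESET pulses, and the pulse count is recovered occasionally by replaying the RESET on the same device. For arbitrary spike trains, the conductance is proved to follow the learning rule within a fixed margin, apart from a term controlled by zero-mean cycle-to-cycle noise. With repeatable devices, an accuracy $\varepsilon$ over a total plasticity activity $V$ takes about $3V/\varepsilon$ refreshes, against about $V^2/\varepsilon^2$ verified writes for stochastic rounding. A matching lower bound shows that, for devices with abrupt SET, the amount of reading and the number of SET cycles are optimal up to constant factors. All results are theoretical and rest on stated device conditions.

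## Introduction

High order plasticity rules make the change of a synaptic weight depend on three or more spikes. Triplet spike-timing-dependent plasticity (*t*-STDP) explains experiments that pair-based rules cannot, and for Poisson spike trains it yields the Bienenstock–Cooper–Munro (BCM) rule.[1,2] Ahmed *et al.* demonstrated both behaviours with SrTiO$_{3-x}$ memristors, using a look-up table that maps spike timing to pulse amplitude.[3] They reported an error below 10% on eight hippocampal triplet measurements and agreement with cortical data up to 30 Hz. At higher rates their weight change levelled off at 0.37, whereas the cortical values reach 0.75. Related behaviour has been obtained with hybrid circuits[4,5] and second-order memristors.[6,7] To our knowledge, none of these studies bounds the error of an array of unequal devices under arbitrary spike trains.

The main obstacle is that potentiating and depressing pulses do not cancel, which biases learning.[8] This bias has been addressed with digital accumulators,[9] capacitors with polarity inversion,[10] and auxiliary arrays.[11,12] A recent method also has a convergence proof without prior calibration, and uses two analog arrays and a digital buffer.[13] Single-polarity programming has been demonstrated with two devices per synapse.[14–16] All of these approaches add storage to each synapse. Stochastic rounding[17] combined with verified writes avoids that storage, but its error falls only as the inverse square root of the number of writes.

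In this study, we show that a single uncalibrated device can serve as both the weight and its own accumulator. For repeatable devices the error then falls as the inverse of the number of refreshes, and we prove that this rate cannot be improved without per-synapse memory. The scheme draws on three earlier ideas: periodic refresh of unidirectional synapses,[14] reading an accumulator by counting pulses to a threshold,[18] and the fact that a common shift of memory cells need not alter the stored information.[19] Our contributions are the offset-and-replay protocol, its error bound and the lower bound.

## Switching Characteristics Required of the Synaptic Devices

The devices of Ref. [3] have an abrupt SET and a gradual RESET. We use SET only to restart a device, and make every other change with identical RESET pulses. Conductances $G$ are rescaled by one affine map, common to the array, so that weights lie in $[0,1]$.

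Let $\gamma$ be the resolution of the learning rule. Choose comparator levels $k\Delta$, for $k=0,\dots,1/\Delta$, where $1/\Delta$ is an integer and $q=\Delta/\gamma$ is an even integer. A *cycle* is a SET followed by RESET pulses, and $\Gamma(n)$ is the conductance after $n$ pulses of the cycle. Let $F(x)$ be the first $n$ with $\Gamma(n)\le x$. The *passage count* at level $k$ is

$$T_k=F\big((k-\tfrac12)\Delta\big)-F(k\Delta).$$

Three conditions are imposed.

- **(D1) Restart.** The cycles of each device are independent and identically distributed, and are independent of other devices and of external inputs. Every cycle reaches $-\Delta/2$ within $n_{\max}$ pulses. The conductance does not change between pulses.
- **(D2) Gradual RESET.** For each $k$, with probability at least $1-p$,
$$|\Gamma(F(k\Delta)+n)-k\Delta|<\Delta/2\quad\text{for all }0\le n\le 2q.$$
- **(D3) Cycle-to-cycle spread.** For each $k$, $\operatorname{Var}T_k\le\sigma^2$. We write $\nu=\sigma/q$.

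Each device may have its own distribution of curves, unknown to the drive circuit. The curves need not be linear, smooth or monotone.

## Recovering Synaptic Changes by Pulse Replay

Consider $N$ presynaptic rows and $M$ postsynaptic columns. At step $t$, the learning rule prescribes increments $\delta_{ij}(t)$, and the ideal weight obeys

$$w_{ij}(t)=\Pi\big(w_{ij}(t-1)+\delta_{ij}(t)\big), \tag{1}$$

where $\Pi$ clips to $[0,1]$. Increments and initial weights are multiples of $\gamma$, as in a digital processor. For each column, define

$$\delta_j^+=\max\big(0,\max_i\delta_{ij}\big),\qquad \lambda_j=\delta_j^++\max\big(0,-\min_i\delta_{ij}\big).$$

We call $\sum_t\lambda_j(t)$ the *activity* of the column. It equals the total absolute increment of a synapse when all rows behave alike, and can be larger otherwise. Each column has two registers, an offset $C_j$ and a load $\ell_j$, both initially zero.

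**Storing a value.** To store $z\in[0,1]$, write

$$z=(k+\tfrac12)\Delta-\gamma u_0,\qquad k=\lceil z/\Delta-\tfrac12\rceil,\qquad 0\le u_0<q. \tag{2}$$

SET the device, pulse it until $G\le k\Delta$, and apply $u_0$ further pulses. Neither $k$ nor $u_0$ is retained. The initial weights are stored in this way.

**Ordinary step.** If $\ell_j+\lambda_j(t)\le\Delta$, apply $(\delta_j^+-\delta_{ij})/\gamma$ RESET pulses to device $(i,j)$. This number is never negative. Add $\delta_j^+$ to $C_j$ and $\lambda_j$ to $\ell_j$. No device is read. Potentiation is thus recorded by pulsing a device less than the other devices in its column.

**Refresh step.** Otherwise, carry out the following on all devices of the column in parallel.

1. Read the nearest level $k$.
2. Pulse until $G\le(k-\frac12)\Delta$, and record the number of pulses $a$.
3. SET the device and measure the passage count $T'$ at level $k$ in the new cycle. This is the *replay*.
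4. Store the value
$$z_{\rm new}=\Pi\big((k+\tfrac12)\Delta-\gamma(T'-a)+C_j+\delta_{ij}(t)\big). \tag{3}$$

Then clear $C_j$ and $\ell_j$. Every pulse loop is stopped after at most $n_{\max}$ pulses.

To see why this works, suppose the device has received $u$ pulses since reaching level $k$, in a cycle with passage count $T$. Then $a=T-u$, so

$$T'-a=u+(T'-T). \tag{4}$$

The counts $T$ and $T'$ come from the same device and the same conductance interval. Their common mean, which contains the unknown nonlinearity and speed of the device, cancels.

For example, take $q=10$ and $u_0=3$. An increment of $+2\gamma$, in a column whose largest increment is $5\gamma$, gives three pulses and $C_j=5\gamma$. A subsequent purely depressing step with increment $-4\gamma$ gives four more pulses, so $u=10$. A fast device with $T=T'=25$ returns $a=15$, and a slow device with $T=T'=60$ returns $a=50$. Both recover the correct net change, $5\gamma-(10-3)\gamma=-2\gamma$.

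## Implementation of synaptic functions

The full *t*-STDP rule uses presynaptic traces $r_1,r_2$ and postsynaptic traces $o_1,o_2$. They jump by one at a spike and decay with time constants $\tau_+,\tau_x,\tau_-,\tau_y$, respectively.[1] With traces evaluated just before the spike,

$$\delta_{ij}=\begin{cases}-o_{1,j}\,(A_2^-+A_3^-r_{2,i})&\text{at a spike of presynaptic neuron }i,\\[2pt] \phantom{-}r_{1,i}\,(A_2^++A_3^+o_{2,j})&\text{at a spike of postsynaptic neuron }j.\end{cases} \tag{5}$$

We evaluate Equation 5 in fixed-point arithmetic, with traces that reach zero after a long enough pause. Presynaptic and postsynaptic spikes are handled in separate steps. Quadruplet terms and a sliding BCM threshold require only further neuron registers. The following result holds for any sequence of increments, and so covers all of these rules.

**Theorem 1.** *Assume (D1)–(D3). Fix a synapse $(i,j)$, $V>0$ and $0<\alpha<1$, and put $K=\lfloor V/\Delta\rfloor$. While the accumulated activity of column $j$ is at most $V$, the column is refreshed at most $K$ times. With probability at least $1-\alpha-(K+1)p$, at every step of this period,*

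$$|G_{ij}(t)-w_{ij}(t)|<3\Delta+\nu\sqrt{8\Delta V/\alpha}. \tag{6}$$

*The spikes may depend on the conductances of the array. The weight $w_{ij}$ is given by Equation 1 for the spikes that actually occur.*

The proof is in Section S1, Supporting Information. No restriction is placed on spike timing or rate. In particular, a large weight change does not have to be delivered by one pulse, so there is no plateau inside the weight range.

**Corollary 1.** *Suppose each device repeats its own non-increasing RESET curve, which starts above $1$, reaches $-\Delta/2$ within $n_{\max}$ pulses, and falls by at most $\gamma/5$ per pulse. Then $|G_{ij}(t)-w_{ij}(t)|<3\Delta$ for all synapses, all spike trains and all times.*

Device-to-device variability therefore causes no accumulating error by itself. It enters Equation 6 only through the cycle-to-cycle spread, which is usually larger in slow devices. If the variance of the passage count obeys $\sigma^2\le c^2q$, the last term of Equation 6 is at most $c\sqrt{8\gamma V/\alpha}$. This is the order of the error of an ideal linear, symmetric device with independent relative noise $c$ on each step of size $\gamma$.

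The absence of bias matters for BCM learning. For independent Poisson trains and $A_2^+=A_3^-=0$, the unrounded rule has mean drift[1]

$$\langle\dot w\rangle=A_3^+\tau_+\tau_y\,\rho_{\rm pre}\rho_{\rm post}(\rho_{\rm post}-\theta),\qquad \theta=\frac{A_2^-\tau_-}{A_3^+\tau_+\tau_y}.$$

An open-loop synapse with potentiation and depression gains $g_+$ and $g_-$ moves the threshold to $\theta g_-/g_+$. A twofold mismatch thus doubles or halves it. Under replay, provided the event in (D2) holds and no clipping occurs, the stored and ideal weights differ at each refresh only by a zero-mean martingale (Section S1). The devices add no drift that could shift the threshold.

## CMOS Drive Circuitry

The drive circuit needs the neuron traces, two registers per column, and one comparator and a few counters per row. The row circuits are shared between columns, so the total is $O(N+M)$ registers. A refresh uses two SET operations and at most $3n_{\max}+q$ RESET pulses per device. It returns one level index and four pulse counts, including the counts of the verification loops.

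For the devices of Corollary 1, taking $\Delta\approx\varepsilon/3$ gives accuracy $\varepsilon$ with about $3V/\varepsilon$ refreshes. If $n_{\max}$ is polynomial in $1/\varepsilon$, the cost per synapse is

$$O\big((V/\varepsilon)\log(1/\varepsilon)\big)\text{ bits read}\quad\text{and}\quad O(V/\varepsilon)\text{ SET operations}. \tag{7}$$

Stochastic rounding provides the natural comparison. It replaces an increment $\delta$ by a verified step of size $\Delta$ with probability $|\delta|/\Delta$, which adds variance $|\delta|(\Delta-|\delta|)$. For small increments of total size $V$, away from the weight bounds, it makes $V/\Delta$ writes on average and has root-mean-square error about $\sqrt{\Delta V}$. Accuracy $\varepsilon$ then takes about $V^2/\varepsilon^2$ writes.

For $V=30$ and $\varepsilon=0.03$, this is about $10^6$ verified writes, against at most 3000 refreshes for replay. With noisy devices, the accumulated replay noise has root-mean-square value at most $\nu\sqrt{2\Delta V}$. The advantage therefore requires $\nu$ to be well below one.

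We next ask whether any other drive circuit could do better. Consider a controller with $S$ bits of memory, including its traces, and free access to a clock and random bits. It may apply pulses and may overwrite any device with an exact value at no reading cost. It may also make arbitrary measurements, each returning a word of a prefix-free binary code. A verification loop counts as one measurement, and its returned word determines the pulses applied. Two kinds of noiseless linear array are considered:

- **(a)** The devices are identical and known, and pulses can only lower the conductance. A SET is an overwrite.
- **(b)** Pulses act symmetrically in both directions without saturation, but each device has an unknown gain of 1 or 2.

For the rule in Equation 5, let an isolated post–pre pair change a weight by $-\eta_-$, and let an isolated pre–post–post triplet change it by $+\eta_+$.

**Theorem 2.** *Let $\varepsilon\le1/100$, $V\ge1$ and $0<\eta_\pm\le\varepsilon$, with all weights initially $1/2$. Suppose a controller achieves $|G_{ij}(t)-w_{ij}(t)|\le\varepsilon$ with probability at least $0.99$ for every synapse, step and admissible array, and for every input of activity at most $V$ per column. Then, for some such input and array, the expected number of bits read is at least*

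$$\frac{V}{30\varepsilon}\,\big(0.8\,NMb-S\big), \tag{8}$$

*where $b=\log_2(1/(32\varepsilon))$ in case (a) and $b=1$ in case (b). In case (a), there are also inputs on which every device must be overwritten at least $0.98V/(30\varepsilon)$ times in expectation, whatever the value of $S$.*

The proof is in Section S3. When $S\le0.3NM$, Equation 8 requires at least $bV/(60\varepsilon)$ bits per synapse. Both costs in Equation 7 are therefore optimal up to constant factors for repeatable devices with abrupt SET. For bidirectional devices, the reading cost is optimal up to a logarithmic factor. A controller that never reads the array, such as a shared look-up table, cannot meet the accuracy requirement unless its memory grows with the number of synapses.

## Conclusion

In summary, pulse replay implements *t*-STDP, BCM and higher order rules in an array with one uncalibrated device per synapse, with an error bound that holds for every spike train. For repeatable devices, it reduces the number of verified operations from order $V^2/\varepsilon^2$ to order $V/\varepsilon$ without adding storage to the synapses. Theorem 2 shows that this order is optimal for devices with abrupt SET.

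The scheme has not been tested in hardware, and (D1)–(D3) have not been established for SrTiO$_{3-x}$. Finely graded RESET over thousands of pulses has been measured in HfO$_x$ arrays, but with heavy-tailed steps[15,16] that may make $p$ or $\nu$ too large. We have not proved that the noise term in Equation 6 is optimal, and we claim no saving in energy. Repeated measurements of the RESET curves of individual devices would give $p$ and $\sigma$, and so show whether a given material benefits.

## Methods

*Scope:* All results are analytical. No devices were fabricated and no simulations were performed.

*Idealisations:* Devices are individually addressable without disturbance, and comparators report the conductance correctly. The network is paused while a step, including any refresh, is completed.

*Standard results:* We use the maximal inequality $\Pr(\max_{m\le K}|\Xi_m|>x)\le\mathbb E\,\Xi_K^2/x^2$ for a square-integrable martingale. We also use basic entropy inequalities, including the fact that entropy is at most the expected length of a prefix-free code.[20] The clipping lemma below is a known property of two-sided reflection,[21] and is proved for completeness.

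# Supporting Information

## S1. Proof of Theorem 1

Fix a synapse and omit its indices.

**Number of refreshes.** Each refresh ends a block of steps whose activities, including that of the refresh step, sum to more than $\Delta$. The blocks are disjoint, so there are at most $K$ refreshes.

**Replay noise.** Let $z_0=w(0)$, and let $z_m$ be the value stored at the $m$th refresh. Let $k_m$ be its level in Equation 2, with $k_m=0$ if that refresh never occurs. Regard all cycles of the device as drawn in advance. Cycle $2m$ stores $z_m$, and cycle $2m+1$ is the following replay. Define

$$\xi_m=\gamma\big(T_{k_m}^{(2m)}-T_{k_m}^{(2m+1)}\big),\qquad \Xi_m=\sum_{l<m}\xi_l,$$

where the superscript labels the cycle.

Let $\mathcal F_m$ be generated by cycles $0,\dots,2m-1$ of this device and all randomness outside this device. The level $k_m$ is chosen before cycle $2m$ starts, so it is $\mathcal F_m$-measurable, even when the spikes depend on the array. By (D1), the two passage counts in $\xi_m$ are independent and identically distributed given $\mathcal F_m$. Hence

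$$\mathbb E[\xi_m\mid\mathcal F_m]=0,\qquad \mathbb E[\xi_m^2\mid\mathcal F_m]\le2\gamma^2\sigma^2.$$

Since $\xi_m$ is $\mathcal F_{m+1}$-measurable, $\Xi_m$ is a martingale, and

$$\mathbb E\,\Xi_K^2\le2K\gamma^2\sigma^2\le2\nu^2\Delta V.$$

By the maximal inequality, with probability at least $1-\alpha$,

$$\max_{m\le K}|\Xi_m|\le\nu\sqrt{2\Delta V/\alpha}. \tag{S1}$$

The same conditioning shows that the event in (D2) fails for cycle $2m$ at level $k_m$ with probability at most $p$. It therefore holds for all $m=0,\dots,K$ with probability at least $1-(K+1)p$. We now assume both this and Equation S1.

**Decoding.** Suppose $z_m$ is the current stored value, and write $k=k_m$. Let $A$ be the sum of the increments of this synapse over the ordinary steps since storage. The number of pulses received since reaching level $k$ is

$$u=u_0+(C-A)/\gamma.$$

Each ordinary step adds between $0$ and $\lambda/\gamma$ pulses, and $\ell\le\Delta$. Thus $0\le u\le2q-1$ and $|A|\le\Delta$. By (D2), $|G-k\Delta|<\Delta/2$. Equation 2 gives $|z_m-k\Delta|\le\Delta/2$, so

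$$|G-z_m|<\Delta. \tag{S2}$$

At the next refresh, the nearest level is therefore $k$. By (D2), the conductance has not yet reached $(k-\frac12)\Delta$ in this cycle, so $a=T_k^{(2m)}-u$. Substituting in Equation 3 and using Equation 2 gives

$$z_{m+1}=\Pi\big(z_m+A+\delta(t)+\xi_m\big). \tag{S3}$$

In particular, if no clipping has occurred, then $z_m-w=\Xi_m$ at the $m$th refresh.

**Clipping lemma.** *Let $x_t=\Pi(x_{t-1}+v_t)$ and $x'_t=\Pi(x'_{t-1}+v'_t)$, with $x_0=x'_0$. Put $D_t=\sum_{s\le t}(v_s-v'_s)$ and $D_0=0$. Then*

$$|x_t-x'_t|\le\max_{0\le s\le t}|D_t-D_s|.$$

*Proof.* The map $\Pi$ is non-decreasing and 1-Lipschitz, so $e_t=x_t-x'_t$ satisfies $e_t\le\max(0,\,e_{t-1}+D_t-D_{t-1})$. Induction gives $e_t\le\max_{s\le t}(D_t-D_s)$. Exchanging the two sequences gives the other inequality. ∎

**Tracking.** Apply the lemma to the ideal weight and the current stored value $z(t)$. Take $v_t=\delta(t)$. By Equation S3, we may take $v'_t=0$ at ordinary steps and $v'_t=A+\delta(t)+\xi_m$ at refresh steps. Then

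$$D_t=A(t)-\Xi_{m(t)},$$

where $m(t)$ is the number of completed refreshes and $A(t)=0$ just after a refresh. Since $|A(t)|\le\Delta$,

$$|w(t)-z(t)|\le2\Delta+2\max_{m\le K}|\Xi_m|.$$

Combining this with Equations S1 and S2 proves Equation 6. ∎

## S2. Repeatable and noisy devices

**Proof of Corollary 1.** A repeated curve has $\sigma=0$, so every $\xi_m$ vanishes. The curve starts above $k\Delta$, so its value one pulse before $F(k\Delta)$ exceeds $k\Delta$. For $0\le n\le2q$,

$$k\Delta\ \ge\ \Gamma(F(k\Delta)+n)\ >\ k\Delta-\frac{(2q+1)\gamma}{5}\ \ge\ k\Delta-\frac\Delta2,$$

where the last inequality uses $q\ge2$. Thus (D2) holds with $p=0$. The argument of Section S1 is then deterministic and applies for every $V$. ∎

**Variance proportional to $q$.** If $\sigma^2\le c^2q$, then $\nu^2\Delta\le c^2\Delta/q=c^2\gamma$. This gives the bound $c\sqrt{8\gamma V/\alpha}$ quoted in the main text.

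**Bounded noise.** Suppose $p=0$, and two passage counts of the same device and level always differ by less than $f/2$, for an integer $f$. Suppose also that the increments, the initial weights and $1$ are multiples of $f\gamma$. Round the argument of $\Pi$ in Equation 3 to the nearest multiple of $f\gamma$. Since $|\xi_m|<f\gamma/2$, this removes $\xi_m$ from Equation S3. The error is then below $3\Delta$ at all times, even though the device is noisy.

## S3. Proof of Theorem 2

The proof is an encoding argument of the kind used in one-way communication complexity.[22] We first load random weights, and then move all weights up and down together. Each rise forces the controller to act on information about almost every synapse.

**Input.** Spike patterns follow a fixed schedule, separated by pauses long enough for all traces to vanish. Put

$$L=\lfloor1/(32\varepsilon)\rfloor+1,\qquad Q=\lceil7\varepsilon/\eta_-\rceil,\qquad s=Q\eta_-\in[7\varepsilon,8\varepsilon).$$

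Choose independent uniform variables $X_{ij}\in\{0,\dots,L-1\}$. In case (b), also choose independent uniform gains $g_{ij}\in\{1,2\}$.

For each column $j$ in turn, present $Q(L-1)$ post–pre patterns while the other postsynaptic neurons stay silent. Presynaptic neuron $i$ fires only in the first $QX_{ij}$ of them. This produces $w_{ij}=\frac12-sX_{ij}$, using activity at most $s(L-1)\le\frac14$ per column.

Next, stimulate all neurons together, so that $w_{ij}=\frac12-sX_{ij}+y$ with a common shift $y$, initially zero.

- A *rise* consists of $\lceil7\varepsilon/\eta_+\rceil$ pre–post–post triplets. It increases $y$ by $d\in[7\varepsilon,8\varepsilon)$.
- A *fall* consists of post–pre pairs until $y\le0$. It ends with $y>-\varepsilon$.

Rises and falls alternate. All weights remain in $[\frac14-\varepsilon,\frac12+8\varepsilon]$, so no clipping occurs. A rise and a fall together use activity less than $17\varepsilon$. Since $V\ge1$ and $V/\varepsilon\ge100$, the number of rises that fit is at least

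$$\Big\lfloor\frac{V-1/4}{17\varepsilon}\Big\rfloor\ge\frac{3V}{68\varepsilon}-1\ge\frac{V}{30\varepsilon}. \tag{S4}$$

**Information available during one rise.** Let $Z_{ij}=X_{ij}$ in case (a), and $Z_{ij}=(X_{ij},g_{ij})$ in case (b). Let $Y$ consist of the controller's memory at the start of the rise, its random bits, and all words read during the rise. The timing and spikes of the rise do not depend on $Z$. Hence $Y$ determines every pulse and overwrite made during the rise.

Let $R$ be the expected number of bits read during the rise. The random bits are independent of $Z$, and the memory has entropy at most $S$. Given the memory and random bits, the possible read records form a prefix-free set. Since the $Z_{ij}$ are independent,

$$\sum_{i,j}I(Z_{ij};Y)\le I(Z;Y)\le S+R. \tag{S5}$$

Call a synapse *accurate* if its error is at most $\varepsilon$ at both ends of the rise. Each synapse is accurate with probability at least $0.98$. The indicator of this event has entropy below $0.15$ bit.

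**Case (a).** An accurate device gains conductance at least $d-2\varepsilon>0$, so it must be overwritten during the rise. The last overwrite and the subsequent pulses determine its final conductance from $Y$. The possible final weights are more than $2\varepsilon$ apart, so $Y$ then determines $X_{ij}$. Conditioning on whether the synapse is accurate gives

$$H(X_{ij}\mid Y)\le0.15+0.02\log_2L.$$

Since $\log_2L\ge b\ge1$, it follows that $I(Z_{ij};Y)\ge0.98\log_2L-0.15\ge0.8\,b$.

**Case (b).** We show that, given $Y$, at most $L$ of the $2L$ values of $Z_{ij}$ are compatible with accuracy.

If the device is overwritten, $Y$ determines its final conductance for each gain. Each gain then permits at most one value of $X_{ij}$, leaving at most $2\le L$ possibilities.

If it is not overwritten, its conductance changes by $g_{ij}x$, where $x$ is determined by $Y$. Accuracy requires $|g_{ij}x-d|\le2\varepsilon$. This cannot hold for both gains, because $2(d-2\varepsilon)>d+2\varepsilon$. At most $L$ possibilities remain.

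Conditioning on accuracy again gives

$$H(Z_{ij}\mid Y)\le0.15+\log_2L+0.02.$$

Since $H(Z_{ij})=1+\log_2L$, we obtain $I(Z_{ij};Y)\ge0.8=0.8\,b$.

**Summation.** In both cases, Equation S5 gives $R\ge0.8\,NMb-S$ for every rise. If this quantity is negative, Equation 8 is trivial. Otherwise, summing over the rises in Equation S4 proves Equation 8 on average over $Z$, and hence for at least one input and array.

Finally, in case (a), each device is overwritten with probability at least $0.98$ in each rise, for every value of $X$. Equation S4 then gives the stated number of overwrites. ∎
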